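# A short proof of the Durrett–Popovic subfunctionalization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durrett and Popovic showed that the six-dimensional diffusion for a pair of unlinked duplicate genes stays near a curve of equilibria and converges to a one-dimensional diffusion. We give a short, self-contained proof. Its main step is an explicit ℓ¹ norm that decreases along the linearized flow. This replaces the Routh–Hurwitz analysis and its perturbation expansions, and it produces the curve without solving for it. We obtain the original constants, together with error rates. We also show that the asymptotic formula for the mean time to gene loss must exclude the exponentially rare paths that subfunctionalize, and we prove it in that form.

## 1. The theorem

### The model

Each of two gene copies is in state 3 (both functions intact), state 1 or 2 (one function), or state 0 (none). The frequencies are $x_i$ for the first copy and $y_i$ for the second. The state is $z=(x_1,x_2,x_3,y_1,y_2,y_3)$, and $|\cdot|$ is the Euclidean norm. Let $b$ be the mutation rate, and put
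$$\alpha=1-3b,\qquad w=x_3+y_3-x_3y_3+x_1y_2+x_2y_1 .$$
The vector field $F$ is given by
$$\dot x_3=x_3(\alpha-w),\qquad \dot x_i=x_i(y_3+y_{3-i}-2b-w)+bx_3\quad(i=1,2),$$
and the same equations with $x$ and $y$ exchanged. The diffusion $Z$, with coordinates $X_i,Y_i$, has generator
$$\mathcal L=\frac12\sum_{i,j=1}^3\Big[x_i(\delta_{ij}-x_j)\partial_{x_i}\partial_{x_j}+y_i(\delta_{ij}-y_j)\partial_{y_i}\partial_{y_j}\Big]+2N\,F\cdot\nabla .$$
One unit of time is $2N$ generations.

Put $S=x_3+y_3$, $r=x_3/S$ and $R_t=r(Z_t)$. Define
$$\tau=\inf\{t:X_0(t)=1\text{ or }Y_0(t)=1\},\qquad \tau_s=\inf\{t:S(Z_t)=0\}.$$
Thus $\tau$ is the time at which a gene copy is lost, and subfunctionalization requires $\tau_s<\tau$.

Let $\Gamma$ be the set of states with $F=0$, $w=\alpha$, $x_1=x_2$ and $y_1=y_2$. We show in Section 3 that $\Gamma$ is a smooth curve with exactly one point $\gamma(r)$ for each $r\in[0,1]$. The projection of $z$ onto $\Gamma$ is $z^*=\gamma(r(z))$. Set
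$$h(r)=\frac1{S(\gamma(r))}-2r(1-r),\qquad \mathcal A\phi=r(1-r)\Big[\tfrac12h\,\phi''+(2r-1)\phi'\Big],$$
$$I(r)=\int_{1/2}^r\frac{4u-2}{h(u)}\,du,\qquad g(r)=\int_r^1\!\int_{1/2}^v\frac{2e^{I(u)-I(v)}}{u(1-u)h(u)}\,du\,dv .$$
Positive constants $c,C$ depend only on $b$ and may change from line to line.

**Theorem.** *Let $0<b\le 0.01$, let $N$ be large, and suppose $|Z_0-Z_0^*|\le N^{-1/4}$.*

**(a)** *With probability at least $1-Ce^{-c\sqrt N}$, we have $|Z_t-Z_t^*|\le 2N^{-1/4}$ for all $t\le\tau$. Moreover $\mathbb P(\tau_s\le\tau)\le Ce^{-cN}$.*

**(b)** *If $R_0\to r_0$, then $R_{\cdot\wedge\tau}$ converges in distribution to the diffusion $R^\infty$ with generator $\mathcal A$ started at $r_0$. The process $Z_{\cdot\wedge\tau}$ converges to $\gamma(R^\infty)$. The function $x_3-y_3$ is a smooth coordinate on $\Gamma$, so $X_3^*-Y_3^*$ also converges to a diffusion.*

**(c)** *Both $\mathbb E[\tau\mid\tau<\tau_s]$ and $\mathbb E[\tau\wedge\tau_s]$ equal $g(R_0)+O(N^{-1/4})$. In particular, from the midpoint of $\Gamma$ the mean time in generations is asymptotic to $2Nc_3(b)$, where $c_3(b)=g(1/2)$.*

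The stopping in (b) is only a convention: after $\tau$, the ratio $R$ is constant for as long as it is defined.

### Previous work

The model comes from Lynch and Force [7]. Ward and Durrett [10] observed the concentration near $\Gamma$ in simulations. The theorem is the main result, Theorem 3, of Durrett and Popovic [4], and theirs is the only proof I know. It has four steps:

1. Solve for $\Gamma$ by radicals, and differentiate the implicitly defined projection twice.
2. Verify the Routh–Hurwitz conditions along $\Gamma$. The last condition needs an appendix of expansions in $b$ and an error analysis.
3. Construct local Lyapunov functions and patch them together, following Katzenberger [5].
4. Apply a limit theorem of Kurtz and Protter [6].

Later general treatments of large drifts include those of Parsons and Rogers [9] and of Adeosun and Pfaffelhuber [1]. They take the attraction to the manifold, or a substitute for it, as a hypothesis. They therefore do not remove step 2, which is the hard one.

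### What is new

- Step 2 is replaced by one substitution and the AM–GM inequality (Lemma 1).
- The curve is obtained from Lemma 1 and the implicit function theorem.
- In the variable $r$, the generator of the slow motion takes one line.
- A single Lyapunov function covers the whole curve, so no patching and no general reduction theorem is needed.

The proof also settles three points that the argument in [4] does not address. These are the factor 2 in (a), the delay between the absorption of $R$ and the time $\tau$, and the convergence of the means.

Two corrections to [4] are needed. First, (c) is written there as $E_0\tau\sim2Nc_3(b)$, with $c_3(b)$ the mean absorption time of the limit. For the unconditional mean this is false. The Appendix shows that, for small $b$, the rare paths that subfunctionalize make $\mathbb E\tau$ exponentially large. Part (c) proves the formula under both natural ways of discounting those paths. Second, the variance displayed in [4, §5.3] omits the covariance of $X_3^*$ and $Y_3^*$. The limit and $c_3(b)$ should be computed from $\mathcal A$.

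From [4] I keep three observations, all reproved below: the first integral $r$, the splitting of the linearization by symmetry, and the inequality $x_0>b$. Removing a large drift by means of a first integral is Katzenberger's idea [5]. The Lyapunov function in Section 4 is a version of the classical converse construction of Massera [8]. Exponential concentration near slow manifolds is studied in general by Berglund and Gentz [2].

## 2. The linearized flow

Fix a point of $\Gamma$ and write
$$x=x_1=x_2,\qquad y=y_1=y_2,\qquad p=x_0+x,\qquad q=y_0+y .$$
Every statement below has a mirror image in which the two gene copies are exchanged.

The equations $\dot x_1=0$ and $1-w=3b$ read
$$x(q-b)=bx_3,\qquad 3b=x_0(1-y_3)+2xq=2pq-x_0y_0. \tag{1}$$
The first is equivalent to $xq=b(1-p)$. Hence
$$x_0(1-y_3)=b(1+2p),\qquad pq\ge\tfrac32b,\qquad x\le\tfrac23p(1-p). \tag{2}$$
In particular $x_0>b$, $x\le\frac16$ and $x\le\frac25(p+x)$. Also $S\ge w-2xy>0.9$, and so $x+y>0$ by (1). Put
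$$\ell=2-S=p+q+x+y,\qquad \mu=\frac{x+y}{\ell}\in\Big(0,\frac25\Big].$$

The equations for $x_3$ and $y_3$ show that $F$ maps the hyperplane $H_r=\{(1-r)x_3=ry_3\}$ into itself. Let $J$ be the derivative of $F|_{H_r}$ at our point.

**Lemma 1.** *All eigenvalues of $J$ have negative real part, and $\|e^{tJ}\|^2\le3.96$ for all $t\ge0$.*

*Proof.* Exchanging the labels 1 and 2 is an isometry of $H_r$ that commutes with $J$. So we may treat its two orthogonal eigenspaces separately. Put $A=q-b$ and $B=p-b$. Then
$$A-y=y_0-b>0,\qquad B-x=x_0-b>0 .$$
Derivatives of absolute values are right derivatives.

*Odd part.* Here $\delta x_3=\delta y_3=0$, $\delta x_1=-\delta x_2=\xi$ and $\delta y_2=-\delta y_1=\eta$. The linearized equations are
$$\dot\xi=-A\xi+x\eta,\qquad \dot\eta=y\xi-B\eta .$$
So $|\xi|+|\eta|$ decreases exponentially, and the squared Euclidean norm at most doubles.

*Even part.* Here $(\delta x_3,\delta y_3)=\sigma\,(x_3,y_3)$, $\delta x_1=\delta x_2=\xi$ and $\delta y_1=\delta y_2=\eta$. Since $(1-x_3)(1-y_3)=3b+2xy$, we have
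$$D:=x_3(1-y_3)+y_3(1-x_3)=\ell-6b-4xy .$$
Using $bx_3=xA$, the linearized equations are
$$\dot\sigma=-D\sigma-2y\xi-2x\eta,\qquad \dot\xi=-A\xi+x\eta+x(A+y_3)\sigma+x\dot\sigma,$$
and the mirror equation for $\eta$. Define
$$u=\xi+(\ell^{-1}-1)x\sigma,\qquad v=\eta+(\ell^{-1}-1)y\sigma,\qquad W=|u|+|v|+\mu|\sigma| .$$
The equations become
$$\begin{aligned}
\dot\sigma&=-\lambda\sigma-2yu-2xv,\\
\dot u&=-(A+2xy/\ell)\,u+x(1-2x/\ell)\,v+(x/\ell)(P-\lambda)\,\sigma,\\
\dot v&=-(B+2xy/\ell)\,v+y(1-2y/\ell)\,u+(y/\ell)(Q-\lambda)\,\sigma,
\end{aligned}\tag{3}$$
where
$$\lambda=\ell-6b-4xy/\ell,\qquad P=y_0-b+\ell(1-q),\qquad Q=x_0-b+\ell(1-p).$$
Since $2x,2y\le\ell$, collecting terms gives
$$\dot W\le-(A-y)|u|-(B-x)|v|-\Big[\frac x\ell\big(\lambda-|P-\lambda|\big)+\frac y\ell\big(\lambda-|Q-\lambda|\big)\Big]|\sigma| .$$
So $W$ decreases exponentially provided that $P$ and $Q$ lie in $(0,2\lambda)$. Both are positive. Using $8xy/\ell\le2\mu(x+y)\le x+y$, then AM–GM, then (2), we get
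$$2\lambda-P+11b=x_0+2(x+y)-\frac{8xy}{\ell}+\ell q\ \ge\ p+q^2\ \ge\ 3\Big(\frac{pq}2\Big)^{2/3}\ge\ 3\Big(\frac{3b}4\Big)^{2/3}.$$
The right side exceeds $11b$ when $b\le0.01$. So $P<2\lambda$, and likewise $Q<2\lambda$. This proves the statement about eigenvalues.

*The constant 3.96.* This is needed only for the factor 2 in (a). An even vector has squared norm $2(\omega^2\sigma^2+\xi^2+\eta^2)$, where $\omega^2=(x_3^2+y_3^2)/2$ and $S/2\le\omega\le1$. Normalize so that $\omega^2\sigma^2+\xi^2+\eta^2=1$ at time 0.

We have $|1-\ell|\le1$ and
$$(1+|1-\ell|)\mu=\max(S\mu,\,x+y)\le\tfrac25S\le\tfrac45\omega .$$
Therefore $|\xi|+|\eta|\le W\le|\xi|+|\eta|+\frac45\omega|\sigma|$. By Cauchy–Schwarz, at all times
$$\xi^2+\eta^2\le W(0)^2\le2.64 .$$

It remains to bound $\sigma$. With $d=x_3-y_3$ we have $D=\frac12(S\ell+d^2)$ and $\omega\le\frac S2+\frac{d^2}{4S}$. Since $\ell\le2S$, this gives $D\ge\omega\ell$. Hence $\lambda\ge D-4xy/\ell\ge\ell(\omega-\mu^2)$, and (3) yields
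$$\frac{d|\sigma|}{dt}\le-\lambda|\sigma|+2\ell\mu\,(W-\mu|\sigma|)\le\ell\big[2\mu W-(1+\mu^2)\,\omega|\sigma|\big].$$
As $2\mu/(1+\mu^2)\le\frac{20}{29}<2^{-1/2}$, we obtain $\omega^2\sigma^2\le\max(1,W(0)^2/2)\le1.32$. Finally, $2.64+1.32=3.96$. ∎

## 3. The curve and the slow variable

On $\{S>0\}$ use the coordinates $r$ and
$$\hat z=\big(\sqrt{x_3^2+y_3^2},\,x_1,x_2,y_1,y_2\big).$$
For fixed $r$, the map $z\mapsto\hat z$ is the restriction of a linear isometry $H_r\to\mathbb R^5$. The flow of $F$ fixes $r$, and its Jacobian in $\hat z$ at a point of $\Gamma$ is $J$.

**Lemma 2.** *For each $r\in[0,1]$ there is exactly one point $\gamma(r)\in\Gamma$ with ratio $r$. The map $\gamma$ is smooth, and $x_3-y_3$ has nonzero derivative along it.*

*Proof.* By Lemma 1 and the implicit function theorem, the zeros of $F$ near any point of $\Gamma$ form a smooth graph over $r$. These zeros have $w=\alpha$ because $S>0$. They have $x_1=x_2$ and $y_1=y_2$ by local uniqueness. Those with $r\in[0,1]$ lie in the state space, because $x_0,y_0,p,q>b$ by continuity and then $x,y\ge0$ by (1).

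Since $\Gamma$ is compact, the number of its points over $r$ is therefore finite and locally constant on $[0,1]$. At $r=1$ the equations force $y_3=y=0$, $x_3=\alpha$ and $x=b\alpha/(1-b)$, and this is a point of $\Gamma$. So the number is always one.

Suppose that $x_3'=y_3'=\kappa$ at some point of $\gamma$. Then $\kappa\ne0$, since $r(\gamma(r))=r$. The identity in (2) can be written $x_0(1-y_3-b)=b(2-x_3)$. Hence $x_0'=\kappa(x_0-b)/(1-y_3-b)$. Differentiating $w=\alpha$, with $2x'=-\kappa-x_0'$, gives
$$0=p+q-\frac{y(x_0-b)}{1-y_3-b}-\frac{x(y_0-b)}{1-x_3-b}.$$
The two fractions are less than $x_0$ and $y_0$ respectively, a contradiction. ∎

Since $F\cdot\nabla r=0$, the large drift does not act on functions of $r$. The derivatives of $r$ in $x_3$ are $y_3/S^2$ and $-2y_3/S^3$, and those in $y_3$ are $-x_3/S^2$ and $2x_3/S^3$. Therefore
$$\mathcal L\phi(r)=r(1-r)\Big[\tfrac12\Big(\frac1S-2r(1-r)\Big)\phi''+(2r-1)\phi'\Big]. \tag{4}$$
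Near $\Gamma$ this gives
$$|\mathcal L\phi(r)-\mathcal A\phi(r)|\le C\,|z-z^*|\;r(1-r)\,|\phi''(r)|. \tag{5}$$

The function $h=D/S^2$ is smooth, positive and symmetric about $1/2$. Differentiating the formula for $g$ shows that $\mathcal Ag=-1$ on $(0,1)$, and that $g'$ has only logarithmic singularities at the endpoints. So $g$ is continuous on $[0,1]$, and $r(1-r)g''$ is bounded. By symmetry, $g(0)=g(1)=0$.

## 4. Staying near the curve

We use Dynkin's formula with the usual localization. In particular, if $f\ge0$ and $\mathcal Lf\le-\kappa<0$ on a region, then the mean exit time from it is at most $f(Z_0)/\kappa$.

The faces $x_3=0$ and $y_3=0$ are absorbing, because $e^{-2Nt}X_3$ and $e^{-2Nt}Y_3$ are nonnegative supermartingales. Let $T\le\tau$ be the first time that $X_3Y_3=0$.

**Proposition 3.** *Let $\rho>0$ be sufficiently small, depending only on $b$. Suppose $|Z_0-Z_0^*|\le\rho$, and let $\zeta=\inf\{t:|Z_t-Z_t^*|\ge2\rho\}$. Then*
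$$\mathbb E[\tau\wedge\zeta]=g(R_0)+O\big(\rho+\mathbb P(\zeta\le\tau)\big), \tag{6}$$
$$\mathbb P(\zeta\le\tau)\le CNe^{-cN\rho^2}. \tag{7}$$

*Proof of (6).* Before $T\wedge\zeta$, (5) gives $\mathcal Lg=-1+O(\rho)$. Hence
$$(1+O(\rho))\,\mathbb E[T\wedge\zeta]=g(R_0)-\mathbb Eg(R_{T\wedge\zeta}).$$
The random variable $g(R_{T\wedge\zeta})$ is bounded, and it vanishes unless $\zeta<T$.

Now suppose $T<\zeta$ and, by symmetry, $Y_3(T)=0$. Until $\zeta$ the process stays within $2\rho$ of $\gamma(1)$. There $U=y_1+y_2$ is at most $3\rho$. Its drift is nonpositive, because $x_3+x_i-2b-w=-B+O(\rho)<0$ for $i=1,2$. Thus
$$\mathcal L\sqrt U\le-\frac{1-U}{8\sqrt U}\le-\frac1{16\sqrt{3\rho}} .$$
When $U$ reaches 0, the second copy is lost. So the mean time from $T$ to $\tau\wedge\zeta$ is at most $48\rho$.

*Proof of (7).* Let $\Delta=\hat z-\hat\gamma(r)$, so that $|\Delta|=|z-z^*|$. In the coordinates $(r,\Delta)$, the flow of $F$ is
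$$\dot r=0,\qquad \dot\Delta=J(r)\Delta+O(|\Delta|^2).$$
For an integer $m\ge1$ define
$$V(r,\Delta)=\Big(\int_0^\infty|e^{tJ(r)}\Delta|^{2m}\,dt\Big)^{1/m}.$$
By Lemma 1 and compactness, $e^{tJ(r)}$ and its $r$-derivatives decay exponentially, uniformly in $r$. So $V^m$ is a polynomial in $\Delta$ with smooth coefficients.

For $|\Delta|=1$ we have $e^{-Ct}\le|e^{tJ}\Delta|^2\le\min(3.96,Ce^{-ct})$. Thus $1/(Cm)\le V^m\le C\cdot3.96^m$, with $C$ independent of $m$. Fix $m$ so large that
$$0.995\,|\Delta|^2\le V\le3.97\,|\Delta|^2 .$$

Along the linear flow, $V^m$ has derivative $-|\Delta|^{2m}$. By homogeneity, the first derivatives of $V$ are $O(|\Delta|)$ and its second derivatives are bounded. Hence, for $0<|\Delta|\le2\rho$, we have $\mathcal LV\le-cNV+C$, and the quadratic variation of $V$ grows at rate at most $CV$.

Put $\theta=\varepsilon NV$. The function $\cosh\theta$ is $C^2$ even at $\Delta=0$, because it is a smooth function of $V^2$, which is homogeneous of degree four. For a small fixed $\varepsilon>0$,
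$$\mathcal L\cosh\theta\le N\big[(C\varepsilon-c\theta)\sinh\theta+C\varepsilon\,\theta\cosh\theta\big]\le CN,$$
since the bracket is negative for large $\theta$. By (6), $\mathbb E[\tau\wedge\zeta]\le C$. So Dynkin's formula gives
$$\mathbb P(\zeta\le\tau)\cosh(3.98\,\varepsilon N\rho^2)\le\cosh(3.97\,\varepsilon N\rho^2)+CN ,$$
and (7) follows. ∎

**Proof of (a).** For the first claim, take $\rho=N^{-1/4}$ in (7). For the second, take $\rho$ to be a small constant. Then $\zeta\le\tau_s$, because $S>0.9$ on $\Gamma$. ∎

**Proof of (b).** Take $\rho=N^{-1/4}$ and put $\tilde R_t=R_{t\wedge T\wedge\zeta}$. By (4), $\tilde R$ has drift and diffusion coefficients bounded uniformly in $N$, so its laws are tight.

Let $\phi\in C^2[0,1]$. Since $\mathcal A\phi$ vanishes at 0 and 1, (5) shows that
$$\phi(\tilde R_t)-\int_0^t\mathcal A\phi(\tilde R_s)\,ds$$
differs from a martingale by at most $C_\phi\,t\,(\rho+\mathbf 1_{\zeta<T})$. By (7), every limit point solves the martingale problem for $\mathcal A$.

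The corresponding one-dimensional equation has Lipschitz drift and a $\frac12$-Hölder noise coefficient. By the Yamada–Watanabe theorem [11], its solution is unique in law. So $\tilde R\Rightarrow R^\infty$.

With probability tending to one, $\tilde R=R_{\cdot\wedge\tau}$ and $Z_{\cdot\wedge\tau}$ stays within $2\rho$ of $\gamma(\tilde R)$. Lemma 2 gives the remaining assertions. ∎

## 5. The mean time

Proposition 3 already gives the asymptotic mean for the process stopped on leaving the tube. To remove the stopping, a crude bound for the exceptional paths is enough. Put $\hat\tau=\tau\wedge\tau_s$.

**Lemma 4.** *For large $N$ and every initial state, $\mathbb E\hat\tau^2\le CN$.*

*Proof.* *Reaching a face.* Let $H(r)=-r\log r-(1-r)\log(1-r)$. By (4), $\mathcal LH\le-(2-S)/8$. Since $w\ge S/2$,
$$\mathcal LS/2N=S(\alpha-w)\le2(2-S)-6b .$$
So $\mathcal L(16H+S/2N)\le-6b$ before $T$, and $\mathbb ET\le C$.

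*On the face $y_3=0$.* Put $U=y_1+y_2$, $n=1-x_0$ and $\psi=x_3/n$. Here $x_3\le w\le n$, and along the flow of $F$,
$$\frac{\dot U}U\le n-2b-w,\qquad \frac{\dot\psi}\psi=1-\frac wn-b-b\psi .$$
It follows that $\dot U/U-\dot\psi/\psi\le-b(1-\psi)$ and $\dot\psi\le2(1-\psi)-b$.

The second-order part of $\mathcal L$ annihilates $U$ and $\psi$. Their noises are orthogonal, with variance rates $U(1-U)$ and $\psi(1-\psi)/n$. So while $U>0$ and $x_3>1/(Nb)$, the function $f=\sqrt{U/\psi}$ satisfies $U\le f\le\sqrt{Nb}$ and
$$\mathcal Lf\le f\Big[\Big(\frac3{8x_3}-Nb\Big)(1-\psi)-\frac{1-U}{8U}\Big]\le-\frac{(1-\psi)f}{8U}\le-\frac{1-\psi}8 .$$
Hence $\mathcal L(16f+\psi/2N)\le-b$. The other face is symmetric. So from any state, within mean time $C\sqrt N$, either a copy is lost or $S\le1/(Nb)$.

*Extinction of a small $S$.* Let $t_0\le1/(2N)$. While $S\le\frac12$, the drift of $S$ is at most $2NS$ and its variance rate is at least $S/2$. By Itô's formula, $\exp(-8S_t/(t_0-t))$, stopped when $S$ reaches $\frac12$, is a submartingale on $[0,t_0)$. Letting $t\uparrow t_0$ gives
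$$\mathbb P(\tau_s\le t_0)\ge e^{-8S_0/t_0}-e^{-4/t_0}. \tag{8}$$
For $S_0\le1/(Nb)$ and $t_0=1/(2N)$, the right side is at least $c$.

Combining the three steps with Markov's inequality gives $\mathbb P(\hat\tau\le C\sqrt N)\ge c$ from every state. By the Markov property, $\hat\tau/\sqrt N$ has a geometric tail, uniformly in $N$ and the initial state. ∎

**Proof of (c).** Take $\rho=N^{-1/4}$. We always have $\tau\wedge\zeta\le\hat\tau$. On $\{\tau<\zeta\}$ both times equal $\tau$, and $\tau<\tau_s$. So $\mathbb E\hat\tau$ and $\mathbb E[\tau;\tau<\tau_s]$ differ from $\mathbb E[\tau\wedge\zeta]$ by at most
$$\mathbb E[\hat\tau;\zeta\le\tau]\le\big(CN\,\mathbb P(\zeta\le\tau)\big)^{1/2}\le Ce^{-c\sqrt N}.$$
Now apply (6) and (a). ∎

This completes the proof of the theorem.

## Appendix. The unconditional mean is exponentially large

This appendix is not used above. It shows why (c) must discount subfunctionalization.

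**Proposition 5.** *If $b$ is sufficiently small and $Z_0=\gamma(1/2)$, then $\mathbb E\tau\ge e^{N/100}$ for all large $N$.*

*Proof.* In this proof all constants are independent of $b$. Put $\pi=x_2y_1$. No copy is lost while $\pi>0$.

*Approaching subfunctionalization.* We use the Freidlin–Wentzell lower bound [3, §5.6] in the interior of the state space, where the diffusion is nondegenerate. It says that $Z_{t/2N}$ stays within any fixed distance of a piecewise smooth interior path $\varphi$, started at $Z_0$, with probability at least
$$\exp\Big(-N\int\|\dot\varphi-F(\varphi)\|_\varphi^2\,dt-o(N)\Big).$$
Here $\|v\|_z^2=\sum v_i^2/z_i$, summed over all eight frequencies.

By (1) and (2), at $\gamma(1/2)$ all frequencies other than $x_3$ and $y_3$ are of exact order $\sqrt b$. Move along the segment that exchanges the values of $y_3$ and $y_1$. Then move along the segment that exchanges those of $x_3$ and $x_2$.

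This path has bounded $\|\cdot\|$-length, and all frequencies on it are at least $c\sqrt b$. It lies within $O(\sqrt b)$ of the edges $\{x_3=1,\ y_3+y_1=1\}$ and $\{y_1=1,\ x_3+x_2=1\}$, on which $F=O(b)$. Hence $|F|=O(\sqrt b)$ and $\|F\|^2=O(\sqrt b)$ along the path.

Traversing it at $\|\cdot\|$-speed $b^{1/4}$ makes the integral $O(b^{1/4})$. So with probability at least $e^{-Cb^{1/4}N}$, the process reaches $\{S\le C\sqrt b,\ \pi\ge0.9\}$ before $\tau$.

*Losing the intact alleles.* The drift of $\pi$ is $O(N)$ and its variance rate is at most 1. Take $t_0=\delta/N$, with $\delta$ a small absolute constant. By the exponential martingale inequality, $\pi$ falls to $0.8$ within time $t_0$ with probability at most $e^{-cN}$. Together with (8), this shows that for small $b$ the process reaches $\{S=0,\ \pi\ge0.8\}$ before $\tau$ with conditional probability at least $e^{-C\sqrt b\,N}$.

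*The trap.* On the absorbing face $S=0$ we have $w\le\pi+(1-x_2)(1-y_1)$. So for $0.5\le\pi\le0.8$,
$$\mathcal L\pi=2N\pi\,(x_2+y_1-2w-4b)\ge2N\pi\,(6\sqrt\pi-2-4\pi-4b)\ge N/10 .$$
Thus $\mathcal Le^{-N\pi/10}$ is nonpositive in this range. It is at most $CN^2e^{-0.08N}$ for $\pi\ge0.8$. By Dynkin's formula, the mean time for $\pi$ to fall to $0.5$ is at least
$$\frac{e^{-0.05N}-e^{-0.08N}}{CN^2e^{-0.08N}}\ge e^{N/50}.$$
Altogether $\mathbb E\tau\ge\exp\big((\tfrac1{50}-Cb^{1/4})N\big)$, which proves the claim for small $b$. ∎
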